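\documentclass[11pt]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\DCF}{\mathrm{DCF}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\vs}{\vspace{11pt}}

\title{Finding a cycle factor with an even cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does a given graph or digraph have a cycle factor in which at least one cycle
is even? The complexity of this question was left open, for graphs and for
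digraphs, by H\"orsch, Kir\'aly, Mendoza-Cadena, Pap, Szab\'o and Yamaguchi.
We prove that it is NP-complete in both settings, even for planar cubic graphs
and for planar oriented graphs with in- and out-degrees at most~2. More
generally, let $L$ be an eventually periodic set of integers. Deciding whether
some cycle factor has a cycle with length in $L$ is polynomial when $L$ is
finite or cofinite, and NP-complete otherwise.
\end{abstract}

\section{Introduction}

A \emph{cycle factor} of a graph is a set of vertex-disjoint cycles covering
all the vertices. In a digraph the cycles must be directed. A cycle factor can
be found in polynomial time, if there is one, by a reduction to perfect
matching~\cite{edmonds,tutte}. This rarely remains true when the lengths of the
cycles are constrained. Hell, Kirkpatrick, Kratochv\'{\i}l and
K\v{r}\'{\i}\v{z}~\cite{hkkk} showed that forbidding a set of lengths makes the
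problem NP-hard for graphs as soon as some length larger than~4 is forbidden,
provided that some length is allowed.

H\"orsch, Kir\'aly, Mendoza-Cadena, Pap, Szab\'o and Yamaguchi~\cite{horsch}
studied the four natural parity constraints: all cycles are odd, all cycles are
even, some cycle is odd, some cycle is even. They proved that the first three
give NP-complete problems for graphs, digraphs and mixed graphs. For the fourth
they obtained NP-completeness for mixed graphs, and they left open the cases of
graphs and of digraphs. We know of no later solution, and the purpose of this
paper is to settle both cases.

For digraphs the fourth problem is of particular interest, because it contains
the even cycle problem. Indeed, replace each vertex $v$ of a digraph $D$ by a
directed triangle $v^-v^0v^+$ and each arc $uv$ by $u^+v^-$. The new digraph
has a cycle factor with an even cycle if and only if $D$ has an even directed
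cycle. The even cycle problem is equivalent to P\'olya's permanent
problem~\cite{vy}, and it was open for many years before Robertson, Seymour and
Thomas~\cite{rst} and McCuaig~\cite{mccuaig} solved it in polynomial time.
Their result also detects cycle factors with an \emph{odd number} of even
cycles (see Proposition~\ref{sign}). So in a hard instance the even cycles must
come in pairs.

We treat parity as a special case of a more general question. When $L$ is a set
of positive integers, we define:

\vs
\noindent{\sc Problem} $\DCF_L$\\
\underline{Input}: A digraph $D$.\\
\underline{Question}: Has $D$ a cycle factor containing a cycle whose length is
in $L$?

\vs
\noindent{\sc Problem} $\CF_L$\\
\underline{Input}: A graph $G$.\\
\underline{Question}: Has $G$ a cycle factor containing a cycle whose length is
in $L$?

\vs
We write $\DCF_{\even}$ and $\CF_{\even}$ when $L$ is the set of even integers.

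Both problems are polynomial when $L$ is finite or cofinite
(Section~\ref{sec:easy}). In Section~\ref{sec:general} we show that, up to a
mild effectiveness condition, they are NP-hard for every other $L$. All these
hardness results come from one construction (Theorem~\ref{two}). Given a formula
and any large enough $\ell$, it produces an oriented graph whose cycle factors
correspond to the truth assignments. Each factor has exactly two cycles. Their
lengths are $\ell+1$ and $\ell-1$ if the assignment satisfies the formula, and
both equal $\ell$ if it does not. Taking $\ell$ odd shows that $\DCF_{\even}$
and $\CF_{\even}$ are NP-complete.

In Section~\ref{sec:planar}, a second construction shows that $\CF_{\even}$ is
NP-complete for planar cubic graphs, and that $\DCF_{\even}$ is NP-complete for
planar oriented graphs with in- and out-degrees at most~2. Some open questions
are collected in Section~\ref{sec:remarks}.

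Two older ideas are used in the proofs. Forcing edges by vertices of degree~2,
and synchronizing distant choices by a ladder, are standard in reductions for
the Hamiltonian cycle problem~\cite{gjt,plesnik}. Encoding a deterministic
computation in the cycles of a permutation, by touring a forest, goes back to
Cook and McKenzie~\cite{cm}. In Hamiltonian reductions, an inconsistent choice
may be allowed to create arbitrary short cycles. Here we must control every
cycle of every factor.

\vs
Graphs and digraphs have no loops and no parallel edges or arcs. An
\emph{oriented graph} is a digraph with no directed cycle of length~2. The
\emph{degree} of a vertex in a digraph is the sum of its in- and out-degree. The
first and last vertices of a directed path are its \emph{origin} and its
\emph{terminus}. The \emph{order} of a path or cycle is its number of vertices.

\section{Polynomial cases}\label{sec:easy}

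\begin{proposition}\label{finite}
If $L$ is finite or cofinite, then $\CF_L$ and $\DCF_L$ are polynomial-time
solvable.
\end{proposition}

\begin{proof}
If $L$ is finite, we enumerate the cycles $C$ with length in $L$, and test
whether deleting $V(C)$ leaves a graph or digraph with a cycle factor.

Suppose that $L$ contains all integers from $k$ on, where $k\geq 3$. The lengths
smaller than $k$ are handled as above. A cycle factor has a cycle of length at
least $k$ if and only if it contains a (directed) path of order $k$. We
enumerate these paths. Such a path $P$ is contained in a cycle factor if and
only if a cycle factor exists after each edge or arc of $P$ has been subdivided
once.
\end{proof}

The next proposition is a form of the known equivalence between the even cycle
problem and the sign problem for determinants~\cite{vy}. We include the short
argument because it explains the shape of our reductions.

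\begin{proposition}\label{sign}
One can decide in polynomial time whether a digraph has a cycle factor with an
odd number of even cycles.
\end{proposition}

\begin{proof}
View a cycle factor of $D$ as a permutation of $V(D)$. Its sign is $-1$ exactly
when it has an odd number of even cycles. Compute a cycle factor $\pi$. We may
assume that it exists and has sign $+1$. Let $D_\pi$ be the digraph on $V(D)$ in
which $uv$ is an arc if $u\neq v$ and $u\pi(v)$ is an arc of $D$. The cycle
factors of $D$ are the permutations $\pi\circ\tau$ such that every cycle of
$\tau$ of length at least~2 is a directed cycle of $D_\pi$. So one of them has
sign $-1$ if and only if $D_\pi$ has an even directed cycle. This can be decided
in polynomial time~\cite{mccuaig,rst}.
\end{proof}

\section{NP-completeness results for general sets of lengths}\label{sec:general}

\subsection{Segments and links}

In our reductions the cycle factors can be listed explicitly, thanks to the
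following observation.

\begin{lemma}\label{links}
Let $G$ be a graph whose vertex set is partitioned into paths of order at
least~3, called \emph{segments}. Suppose that the other edges, called
\emph{links}, form vertex-disjoint even cycles $Z_1,\dots,Z_n$, and that the
vertices of these cycles are exactly the ends of the segments. Then the cycle
factors of $G$ are the subgraphs formed by all the segments together with one of
the two perfect matchings of each $Z_i$.

If $D$ is an orientation of $G$ in which every segment is a directed path and
every link goes from the terminus of a segment to the origin of a segment, then
$D$ has the same cycle factors as $G$.
\end{lemma}

\begin{proof}
Every edge of a segment has an end of degree~2, so it lies in every cycle
factor. Each end of a segment then needs exactly one link. This proves the first
statement. In $D$, each of the subgraphs described has all in- and out-degrees
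equal to~1. Conversely, every cycle factor of $D$ is a cycle factor of $G$.
\end{proof}

\subsection{Chained programs}

We first turn a formula into a branching program of a special form. A
\emph{program} on the variables $x_1,\dots,x_n$ is a finite set $U$ of
\emph{nodes}, one of which is the \emph{start node} $u_*$. Each node $u$ is
labelled by a variable and has two \emph{successors}
$\nxt(u,0),\nxt(u,1)\in U\cup\{\yes,\no\}$. The successor relation must be
acyclic.

Given a truth assignment, we move from a node $u$ to $\nxt(u,\varepsilon)$,
where $\varepsilon\in\{0,1\}$ is the value of the label of $u$. Repeating this,
we reach an element $\out(u)$ of $\{\yes,\no\}$. The program \emph{accepts} the
assignment if $\out(u_*)=\yes$.

A program is \emph{chained} if, for each variable, the nodes with this label can
be listed as $u_1,\dots,u_k$, with $k\geq 1$, so that
\[
\nxt(u_1,0)=\yes,\qquad
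\nxt(u_i,1)=\nxt(u_{i+1},0)\ \ (1\leq i<k),\qquad
\nxt(u_k,1)=\no .
\]

\begin{lemma}\label{program}
Let $\mathcal I$ be an instance of 3-SAT with $m$ clauses and $n$ variables,
each of which occurs in some clause. One can construct in polynomial time a
chained program with $6m+n$ nodes that accepts exactly the assignments
satisfying $\mathcal I$.
\end{lemma}

\begin{proof}
For $1\leq j\leq m$ and $1\leq h\leq 3$, create a node $(j,h)$ labelled by the
variable of the $h$-th literal of the $j$-th clause. For the value that makes
this literal true, the successor is $(j+1,1)$, or $\yes$ if $j=m$. For the other
value it is $(j,h+1)$, or $\no$ if $h=3$. With $u_*=(1,1)$, this program accepts
exactly the satisfying assignments.

Let $v_1,\dots,v_r$ be the nodes labelled by a variable $x$. Add nodes
$d_0,\dots,d_r$ labelled by $x$, and set
\[
\begin{array}{lll}
\nxt(d_0,0)=\yes, & \nxt(d_i,0)=\nxt(v_i,1) & (1\leq i\leq r),\\[2pt]
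\nxt(d_r,1)=\no, & \nxt(d_i,1)=\nxt(v_{i+1},0) & (0\leq i<r).
\end{array}
\]
The list $d_0,v_1,d_1,\dots,v_r,d_r$ has the required form. A new node is the
successor of no node, so the successor relation remains acyclic and the accepted
assignments do not change. Doing this for every variable adds $3m+n$ nodes.
\end{proof}

\subsection{Cycle factors with exactly two cycles}

We now represent nodes by paths, each of which can be spliced into either of its
two successors. Because the program is chained, the paths of one variable form a
queue: each of them moves into the place vacated by the next. This forces them
to move together.

\begin{theorem}\label{two}
There is a constant $c_0$ with the following property. Given an instance
$\mathcal I$ of 3-SAT with $m$ clauses and an integer $\ell\geq c_0m^2$, one can
construct in time polynomial in $\ell$ an oriented graph $D(\mathcal I,\ell)$ of
maximum degree~3 such that:
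\begin{itemize}
\item[(i)] $D(\mathcal I,\ell)$ and its underlying graph have the same cycle
factors, and these are in bijection with the truth assignments;
\item[(ii)] the factor of a satisfying assignment consists of two cycles, of
lengths $\ell+1$ and $\ell-1$;
\item[(iii)] the factor of any other assignment consists of two cycles of length
$\ell$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that each of the $n$ variables occurs in a clause, so $n\leq 3m$.
Take the program of Lemma~\ref{program}, and let $t=6m+n$ be its number of
nodes. Set $s=2t+n$ and $N=3s+3$. We choose $c_0$ so that
$c_0m^2\geq (t+1)N+1$.

We start from the following disjoint paths and cycles.
\begin{itemize}
\item For each node $u$ there are two directed paths $u^0$ and $u^1$, called
\emph{pieces}. The piece $u_*^0$ has order $N+1$ and all other pieces have order
$N$.
\item There are two directed cycles $R^0$ and $R^1$, called \emph{roots}, of
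orders $\ell-tN$ and $\ell-tN-1$. Both orders are at least $N$.
\end{itemize}
For $c\in\{0,1\}$ we put $\yes^c=R^c$ and $\no^c=R^{1-c}$. The
\emph{$\varepsilon$-host} of the piece $u^c$ is the piece or root
$\nxt(u,\varepsilon)^c$.

Some arcs of the pieces and roots will be chosen as \emph{slots}, $s$ of them in
total. We number the vertices along each piece and root from~1, and we take as
its $i$-th slot the arc from vertex $3i$ to vertex $3i+1$. Since $N=3s+3$, there
is always room for this, and the slots cut the pieces and roots into paths of
order at least~3.

Consider a variable $x$, and list its nodes as $u_1,\dots,u_k$ as in the
definition of a chained program. Put
\[
(P_1,\dots,P_{2k})=(u_1^0,\dots,u_k^0,u_1^1,\dots,u_k^1).
\]
For $1\leq i<2k$, the $1$-host of $P_i$ is the $0$-host of $P_{i+1}$. For
$i\neq k$ this is the chain condition, and for $i=k$ it holds because
$\no^0=\yes^1$. So we can choose new slots $e_0,\dots,e_{2k}$ such that, for
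each $i\geq 1$, the slot $e_{i-1}$ is in the $0$-host of $P_i$ and the slot
$e_i$ is in its $1$-host. Write $e_i=a_ib_i$, and let $p_i$ and $q_i$ be the
origin and terminus of $P_i$. Delete the arcs $e_1,\dots,e_{2k-1}$, keep $e_0$
and $e_{2k}$, and add the arcs
\[
a_{i-1}p_i,\quad q_ib_{i-1},\quad a_ip_i,\quad q_ib_i
\qquad (1\leq i\leq 2k).
\]
Doing this for every variable uses $2t+n=s$ slots and gives
$D(\mathcal I,\ell)$.

\begin{claim}\label{states}
Statement (i) holds. In the factor of an assignment, the piece $P_i$ of a
variable $x$ is joined to the two ends of $e_{i-1}$ if $x=0$, and to the two ends
of $e_i$ if $x=1$.
\end{claim}

\begin{proof}
Call segments the paths obtained from the pieces and roots by deleting all
slots. Each root contains a slot, because $e_0$ is in $R^0$ and $e_k$ is in
$R^1$. So the segments partition the vertex set. Their termini are the vertices
$a_i$ and $q_i$, and their origins are the vertices $b_i$ and $p_i$. Every other
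arc goes from a terminus to an origin. In the underlying graph, the other arcs
that belong to the variable $x$ form the even cycle
\[
Z_x=a_0\,p_1\,a_1\,p_2\cdots p_{2k}\,a_{2k}\,b_{2k}\,q_{2k}\,b_{2k-1}\cdots
q_1\,b_0\,a_0 .
\]
Every piece and every slot belongs to exactly one variable, so these cycles are
disjoint and cover the ends of the segments. Thus $D(\mathcal I,\ell)$ is an
oriented graph of maximum degree~3, and Lemma~\ref{links} applies. The perfect
matchings of $Z_x$ are
\[
\{a_{i-1}p_i,\ q_ib_{i-1}:1\leq i\leq 2k\}\cup\{e_{2k}\}
\quad\text{and}\quad
\{a_ip_i,\ q_ib_i:1\leq i\leq 2k\}\cup\{e_0\}.
\]
We associate the first with $x=0$ and the second with $x=1$.
\end{proof}

Fix an assignment, and let $F$ be its factor. By Claim~\ref{states}, the
assignment gives each piece a slot, which lies in its $\varepsilon$-host, where
$\varepsilon$ is the value of its variable. Different pieces get different
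slots. The slots given to no piece are arcs of $F$.

\begin{claim}\label{grow}
The factor $F$ consists of two cycles, one containing $V(R^0)$ and the other
containing $V(R^1)$. Each piece $u^c$ has all its vertices on the same cycle as
the root $\out(u)^c$.
\end{claim}

\begin{proof}
Start with the two cycles $R^0$ and $R^1$, including their slots. Treat the nodes
in an order in which each node comes after those of its successors that are
nodes. When $u$ is treated, the slot $ab$ given to the piece $u^c$ is an arc of
one of the two current cycles. Replace this arc by the path that goes from $a$
through $u^c$ to $b$. We still have two disjoint cycles, and $u^c$ is now on the
same cycle as its host. When all nodes have been treated, the two cycles have
exactly the arcs of $F$. The last assertion follows by induction along the
order.
\end{proof}

For each node $u$, the roots $\out(u)^0$ and $\out(u)^1$ are different. So by
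Claim~\ref{grow} each cycle of $F$ contains the vertices of exactly $t$ pieces.
If all pieces had order $N$, the cycles through $R^0$ and $R^1$ would have
lengths $\ell$ and $\ell-1$. The one extra vertex, that of $u_*^0$, goes to the
cycle through $\out(u_*)^0$. This root is $R^0$ if the assignment satisfies
$\mathcal I$, and $R^1$ otherwise. This proves (ii) and (iii).
\end{proof}

A \emph{step} of a set $L$ is an integer $\ell$ such that $\ell\notin L$ and
$\ell+1\in L$. A set has infinitely many steps if and only if it is neither
finite nor cofinite. We say that $L$ has \emph{accessible steps} if there is an
algorithm that, given an integer $M$, writes in unary a step $\ell\geq M$ of $L$
in time polynomial in $M$. Examples are the primes, the squares, the powers of
two, and the complements of these sets.

\begin{corollary}\label{accessible}
If $L$ has accessible steps, then $\DCF_L$ and $\CF_L$ are NP-hard. This holds
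even for oriented graphs, respectively graphs, of maximum degree~3 in which every
cycle factor has exactly two cycles.
\end{corollary}

\begin{proof}
Given an instance $\mathcal I$ of 3-SAT with $m$ clauses, compute a step
$\ell\geq c_0m^2$ of $L$. By Theorem~\ref{two}, a cycle factor of
$D(\mathcal I,\ell)$, or of its underlying graph, has a cycle with length in $L$
if and only if its assignment satisfies $\mathcal I$.
\end{proof}

A set $L$ is \emph{eventually periodic} if there is a $q\geq 1$ such that, for
all large $\ell$, we have $\ell\in L$ if and only if $\ell+q\in L$.

\begin{corollary}\label{dichotomy}
Let $L$ be eventually periodic. Then $\DCF_L$ and $\CF_L$ are polynomial-time
solvable if $L$ is finite or cofinite, and NP-complete otherwise. In particular,
$\DCF_{\even}$ and $\CF_{\even}$ are NP-complete.
\end{corollary}

\begin{proof}
Both problems are in NP. If $L$ is neither finite nor cofinite, then its steps
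contain an infinite arithmetic progression, so they are accessible. Now apply
Proposition~\ref{finite} and Corollary~\ref{accessible}.
\end{proof}

For odd $\ell$, every cycle factor of $D(\mathcal I,\ell)$ has either no even
cycle or exactly two. By Proposition~\ref{sign}, two cannot be replaced by one
here unless P${}={}$NP.

\begin{remark}
Even without accessibility, further polynomial cases are unlikely. Suppose that
$L$ is neither finite nor cofinite and that $\DCF_L$ or $\CF_L$ is polynomial.
Running the algorithm on a cycle of length $\ell$ tells whether $\ell\in L$. For
infinitely many $m$, there is a step of $L$ between $c_0m^2$ and $c_0(m+1)^2$,
and we can find it in polynomial time. By Theorem~\ref{two}, we obtain a
polynomial-time algorithm that, for infinitely many $m$, solves all instances of
3-SAT with $m$ clauses.
\end{remark}

\section{NP-completeness results for planar graphs and digraphs}
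\label{sec:planar}

The construction of Section~\ref{sec:general} is not planar. When only parity
matters, we can afford factors with many cycles, and this allows a grid-like
construction with one row for each variable and one column for each clause.

\subsection{Planar cubic graphs}

Let $\mathcal I$ be an instance of SAT with variables $x_1,\dots,x_n$ and clauses
$C_1,\dots,C_m$. We assume that $m\geq 2$ and that no variable occurs twice in a
clause. We construct a graph $G(\mathcal I)$ as follows. All its segments have
order~3 or~4, so a segment is determined by its ends and the parity of its order.

\emph{Rows.} Row $i$ has \emph{positions} $0,1,\dots,4m$. Each position consists
of a \emph{top} vertex and a \emph{bottom} vertex. Consecutive tops are joined by
a link, and so are consecutive bottoms. At positions $0$ and $4m$, the top and
the bottom are also joined by a link. Thus the links of the row form a cycle of
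length $8m+2$.

Each position is either a \emph{rung} or a \emph{gate}. At a rung, the top and
the bottom are the ends of a segment, and the rung is \emph{odd} or \emph{even}
according to the order of this segment. Positions $0,4,\dots,4m$ are odd rungs.
Positions $4j-3,4j-2,4j-1$ form the \emph{block} $B_{i,j}$, which is given by
Table~\ref{blocks}. It contains a \emph{left gate} and a \emph{right gate}, and
the table assigns to each gate $g$ a number $w(g)\in\{0,1\}$.

\begin{table}[hbtp]
\centering
\begin{tabular}{l|lll|cc}
 & $4j-3$ & $4j-2$ & $4j-1$ & $w(\text{left})$ & $w(\text{right})$\\ \hline
$x_i$ does not occur in $C_j$ & gate & odd rung & gate & 1 & 1\\
$x_i$ is a literal of $C_j$ & gate & gate & even rung & 1 & 0\\
$\bar x_i$ is a literal of $C_j$ & even rung & gate & gate & 0 & 1
\end{tabular}
\caption{The three types of block $B_{i,j}$.}\label{blocks}
\end{table}

\emph{Columns.} For $i<n$, the bottom of the left (resp.\ right) gate $g$ of
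$B_{i,j}$ is joined to the top of the left (resp.\ right) gate of $B_{i+1,j}$ by
a segment whose order has the parity of $w(g)$.

\emph{Arches.} Take the indices $j$ modulo $m$. For each $j$, the top of the
right gate of $B_{1,j}$ is joined to the top of the left gate of $B_{1,j+1}$ by a
segment of even order, called an \emph{upper arch}. The bottom of the right gate
$g$ of $B_{n,j}$ is joined to the bottom of the left gate $g'$ of $B_{n,j+1}$ by
a segment whose order has the parity of $w(g)+w(g')+1$, called a \emph{lower
arch}.

This completes the construction. The graph $G(\mathcal I)$ has maximum degree~3,
and it is planar. To see this, draw the rows one below the other, each with its
rungs inside its cycle of links. The segments between two consecutive rows keep
their left-to-right order. The arches are drawn above the first row and below the
last one, and on each side the arch from column $m$ to column $1$ passes around
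the others.

\begin{lemma}\label{grid}
The graph $G(\mathcal I)$ has a cycle factor with an even cycle if and only if
$\mathcal I$ is satisfiable.
\end{lemma}

\begin{proof}
Lemma~\ref{links} applies, with one cycle of links for each row. Two consecutive
positions are \emph{coupled} in a cycle factor if it contains both the link
between their tops and the link between their bottoms. One perfect matching of
row $i$ couples $p$ with $p+1$ for every even $p<4m$, and uses the link between
the top and the bottom of position $4m$. We associate it with $x_i=0$. The other
couples $p$ with $p+1$ for every odd $p$, and uses the link between the top and
the bottom of position $0$. We associate it with $x_i=1$. So the cycle factors
are in bijection with the truth assignments. Fix an assignment, and let $F$ be
its factor.

If $x_i=0$, the couples that meet $B_{i,j}$ are $(4j-4,4j-3)$ and $(4j-2,4j-1)$.
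If $x_i=1$, they are $(4j-3,4j-2)$ and $(4j-1,4j)$. From Table~\ref{blocks} we
see that there are two cases.
\begin{itemize}
\item The value of $x_i$ satisfies $C_j$. Then the two gates of $B_{i,j}$ are
coupled with each other, and we say that the block is \emph{cut}. We call the
link between their bottoms a \emph{cap}. The two gates satisfy $w(g)+w(g')=1$.
The even rung of the block is coupled with an odd rung, and together they form a
cycle of length~7.
\item The value of $x_i$ does not satisfy $C_j$. Then each gate $g$ of $B_{i,j}$
is coupled with a rung whose order has the parity of $w(g)$. So $F$ goes from the
top of $g$ to its bottom through this rung.
\end{itemize}
In each row, the one position that is not coupled forms a triangle of $F$. Thus
the cycles of $F$ that contain no vertex of a gate are odd. We call the other
cycles of $F$ \emph{main}.

\begin{claim}\label{parity}
The length of a main cycle has the parity of its number of caps plus its number
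of lower arches.
\end{claim}

\begin{proof}
The length is the sum of the orders of the segments on the cycle. Modulo~2, the
segments other than rungs contribute $w(g)$ for each gate $g$ whose bottom is on
the cycle, and a further $1$ for each lower arch. Consider such a gate $g$. If
its block is not cut, then the cycle contains the rung coupled with $g$, whose
order cancels $w(g)$. Every rung on the cycle arises in this way from exactly one
gate. If the block of $g$ is cut, then the cycle contains the cap of this block,
and its two gates together contribute~1.
\end{proof}

Call column $j$ \emph{cut} if one of the blocks $B_{1,j},\dots,B_{n,j}$ is cut,
that is, if $C_j$ is satisfied. If column $j$ is not cut, then $F$ contains two
paths from the first row to the last, one through all its left gates and one
through all its right gates. Neither has a cap. If column $j$ has $k\geq 1$ cut
blocks, then $F$ contains instead:
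\begin{itemize}
\item an \emph{upper hairpin}, which joins the tops of the two gates of $B_{1,j}$
by turning at the first cut block, and has no cap;
\item a \emph{lower hairpin}, which joins the bottoms of the two gates of
$B_{n,j}$ by turning at the last cut block, and has exactly one cap;
\item $k-1$ main cycles, one between each two successive cut blocks. Each has
exactly one cap and no arch, so it is odd by Claim~\ref{parity}.
\end{itemize}

Suppose that the assignment satisfies $\mathcal I$. Then every column is cut. The
upper hairpins and the upper arches form a main cycle with no cap and no lower
arch. It is even by Claim~\ref{parity}.

Suppose now that some column is not cut. Let $j$ be any such column, and let
$j+d$ be the next one in cyclic order, where $1\leq d\leq m$. There is a main
cycle made of the right path of column $j$, the left path of column $j+d$, and
the arches and hairpins between them. It has $d$ lower arches and $d-1$ lower
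hairpins, so it is odd by Claim~\ref{parity}. As $j$ varies, these cycles use all
the arches, all the hairpins, and both paths of every column that is not cut.
Hence all cycles of $F$ are odd.
\end{proof}

\begin{theorem}\label{cubic}
$\CF_{\even}$ is NP-complete for planar cubic graphs.
\end{theorem}

\begin{proof}
Let $K$ be the graph obtained from $K_4$ by subdividing one edge once. It has
five vertices and is Hamiltonian, so it has cycle factors, and each of them is a
single cycle of length~5. For every vertex $v$ of degree~2 in $G(\mathcal I)$,
take a new copy of $K$ and join its vertex of degree~2 to $v$. The resulting
graph is planar and cubic. The joining edges are bridges, so they lie in no
cycle. Hence the cycle factors are those of $G(\mathcal I)$ together with cycles
of length~5, and Lemma~\ref{grid} gives the result.
\end{proof}

\subsection{Planar oriented graphs}

The graph $G(\mathcal I)$ cannot in general be oriented as in Lemma~\ref{links},
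because an odd rung may have to be traversed downwards in one factor and upwards
in another. Contracting these rungs removes the difficulty.

\begin{theorem}\label{planardig}
$\DCF_{\even}$ is NP-complete for planar oriented graphs in which all in- and
out-degrees are at most~2.
\end{theorem}

\begin{proof}
In $G(\mathcal I)$, contract to a single vertex every odd rung that is not at
position $0$ or $4m$. No two of these rungs are at consecutive positions, so the
result $G'$ is a simple planar graph. We give each position an \emph{entry} and
an \emph{exit} as follows.
\begin{itemize}
\item At a left gate, the top is the exit and the bottom is the entry. At a right
gate, the top is the entry and the bottom is the exit.
\item An even rung is next to exactly one gate. Its top is the entry if the top
of this gate is an exit, and its top is the exit otherwise. Its bottom takes the
other role.
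\item The rungs at positions $0$ and $4m$ are then treated by the same rule, with
respect to their only neighbouring position.
\item A contracted rung is both the entry and the exit of its position.
\end{itemize}
Every remaining segment joins an entry to an exit, and we direct it from the
entry to the exit. Let $h_p$ and $t_p$ be the entry and the exit of position $p$
in a given row. By the choices above, the links of this row in $G'$ are
\[
t_0h_0,\qquad t_{4m}h_{4m},\qquad t_ph_{p+1}\ \text{ and }\ t_{p+1}h_p
\quad(0\leq p<4m).
\]
We direct each of them from its first vertex to its second. This gives a planar
oriented graph $D'$ with in- and out-degrees at most~2.

A cycle factor of $D'$ contains all the remaining segments. In each row it also
contains exactly one link leaving each $t_p$ and exactly one link entering each
$h_p$, and every such choice of links gives a cycle factor. Regard the $t_p$ and
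the $h_p$ as $8m+2$ distinct symbols. The links of the row form a single cycle on
these symbols, so there are exactly two choices. One consists of
$t_{4m}h_{4m}$ and the links between $p$ and $p+1$ for even $p$. The other
consists of $t_0h_0$ and the links between $p$ and $p+1$ for odd $p$.

Hence the cycle factors of $D'$ are exactly the images of those of
$G(\mathcal I)$ under the contraction. Contracting a rung shortens its cycle
by~2, so parities are preserved. The result follows from Lemma~\ref{grid}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

A graph is \emph{odd 2-factored} if all cycles of all its cycle factors are odd.
By Theorem~\ref{cubic}, recognizing odd 2-factored graphs is coNP-complete, even
among planar cubic graphs. The graphs in that proof have bridges. An odd
2-factored cubic graph is not 3-edge-colourable, and odd 2-factored snarks were
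studied by Abreu, Labbate, Rizzi and Sheehan~\cite{alrs}. Our method does not
reach them, since no edge of a bridgeless cubic graph lies in every cycle factor.

\begin{problem}
What is the complexity of $\CF_{\even}$ for bridgeless cubic graphs?
\end{problem}

For digraphs, Corollary~\ref{accessible} gives maximum degree~3 and
Theorem~\ref{planardig} gives planarity, but we have not obtained both together.

\begin{problem}
What is the complexity of $\DCF_{\even}$ for planar digraphs of maximum degree~3?
\end{problem}

Finally, fix $q\geq 2$. By Corollary~\ref{dichotomy}, it is NP-complete to decide
whether a digraph has a directed cycle of length divisible by $q$ that extends to
a cycle factor. If the cycle is not required to extend, the problem is polynomial
for $q=2$~\cite{mccuaig,rst}. For $q\geq 3$ it appears to be open,
see~\cite{amarilli}. Our reductions say nothing about it, because they do not
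control the cycles that lie in no factor.

\end{document}
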